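\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.1cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\FG}{\widehat{\mathfrak{G}}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Ternary quadratic forms and the hyperbola method]{Quantitative strong approximation for ternary quadratic forms by the hyperbola method}
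\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Huang's two asymptotic formulas for the weighted number of solutions of $F(x_1,x_2,x_3)=m$ of size at most $B$ in a residue class. Here $F$ is an indefinite integral quadratic form, $-m\Delta_F$ is a non-zero square and $m=O(B^{2-\theta})$. We count the solutions along the two rulings of the quadric. This gives the secondary term with a power-saving error, and with no condition on the prime factors of $m$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a non-degenerate indefinite quadratic form $F\in\Z[x_1,x_2,x_3]$, and let $\Delta_F$ be the determinant of its symmetric matrix. For a non-zero integer $m$, write $\CW_m$ for the affine quadric $F=m$ over $\Z$. We assume throughout that
\begin{equation}\label{eq:standing}
-m\Delta_F\text{ is a square in }\Q,\qquad \CW_m(\widehat\Z):=\prod_p\CW_m(\Z_p)\neq\emptyset.
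\end{equation}
In this case $\CW_m$ has about $B\log B$ integral points of size at most $B$. Huang \cite{Huang} counted them in residue classes, with $m$ allowed to be almost as large as $B^2$. Our purpose is to prove his theorems, in a sharper form, by a direct argument.

\subsection*{Principal results}
Fix an integer $L\ge1$ and a smooth compactly supported function $w:\R^3\to\R$. For $\bG\in\CW_m(\Z/L\Z)$ put
\[
\CN(B):=\sum_{\substack{\bx\in\Z^3,\ F(\bx)=m\\ \bx\equiv\bG\bmod L}}w\Big(\frac{\bx}{B}\Big).
\]
As in \cite{Huang}, the singular integral and the modified singular series are
\[
\CI(w):=\int_\R\int_{\R^3}w(\bx)\e(\eta F(\bx))\dd\bx\dd\eta,\qquad
\FG:=\prod_p\Big(1-\frac1p\Big)\sigma_p,
\]
where
\[
\sigma_p:=\lim_{j\to\infty}p^{-2j}\#\{\bx\in\CW_m(\Z/p^j\Z):\bx\equiv\bG\bmod p^{\operatorname{ord}_pL}\}.
\]
We say that $\bG$ \emph{lifts} if it is the reduction of a point of $\CW_m(\widehat\Z)$. Let $\omega(m)$ be the number of primes dividing $m$.

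\begin{theorem}\label{thm:main}
Assume \eqref{eq:standing}. There is a real number $a=a(w;m;L,\bG)$ such that, for $B\ge\max(2,|m|^{1/2})$ and every $\eps>0$,
\[
\CN(B)=\CI(w)\FG\,B\log B+aB+O\big(B^{\eps}(B^{3/4}+|m|^{1/2})\big).
\]
We have $a\ll\log(2+\omega(m))$. If $\bG$ lifts then $\FG\asymp1$, and otherwise $\FG=0$. The implied constants depend only on $F,L,w,\eps$.
\end{theorem}

Since $\omega(m)\ll\log B$, the following is immediate.

\begin{corollary}\label{cor:main}
Assume \eqref{eq:standing}, and let $B\to\infty$ with $m=O(B^{2-\theta})$ for a fixed $\theta>0$. Then
\begin{align}
\CN(B)&=\CI(w)\FG\,B\log B+O(B\log\log B),\label{eq:first}\\
\CN(B)&=\CI(w)\FG\,B\log B+aB+O\big(B^{1-\min(1/4,\,\theta/2)+\eps}\big).\label{eq:second}
\end{align}
If $\omega(m)=O(1)$, then $a=O(1)$.
\end{corollary}

Formula \eqref{eq:first} is \cite[Theorem 1.1]{Huang}, where the error is $O(B(\log B)^{1983/1984})$. Formula \eqref{eq:second} is \cite[Theorem 1.2]{Huang}, where $\omega(m)=O(1)$ is assumed and the error is $O(B(\log B)^{-(2-\sqrt2)/8})$.

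Those theorems also bound $\FG$ above and below, and Theorem \ref{thm:main} contains these bounds. The lower bounds must be read with the tacit hypothesis that $\bG$ lifts. For example, if $F=x_2^2-4x_1x_3$, $m=1$, $L=2$ and $\bG=(1,1,1)$, then $F\equiv5\bmod8$ on the class of $\bG$, and so $\sigma_2=0$.

\subsection*{Brief history}
For fixed $m$, the order of growth $B\log B$ appears in Duke--Rudnick--Sarnak \cite{DRS}. Oh--Shah \cite{OS} proved an asymptotic formula by homogeneous dynamics, and Xu--Zhang \cite{XZ} treated number fields. Secondary terms with a power saving were obtained by Hulse--K{\i}ral--Kuan--Lim \cite{HKKL} and Kelmer--Kontorovich \cite{KK} using automorphic forms. Recently Zhang \cite{Zhang} obtained such a term for a smoothed count from effective mixing.

For two particular forms, Kelmer--Kontorovich \cite[\S1.3]{KK2} allow $m$ to grow, up to $B^{2/3-\eps}$ under the Ramanujan conjecture. As far as we know, \cite{Huang} contains the only earlier proof that covers all $F$, all residue classes and the range $m=O(B^{2-\theta})$. It starts from Heath-Brown's $\delta$-method \cite{HB}. The resulting averages of Sali\'e sums are handled by adapting work of Hooley \cite{Hooley64} and Dartyge--Martin \cite{DM} on roots of congruences, together with new bounds for character sums to bad moduli.

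\subsection*{Methods and further comments}
A change of variables turns a point of $\CW_m$ into a binary quadratic form of square discriminant. Such a form is a product $uv$ of linear forms, and fixing $u$ confines it to a line on the quadric. By symmetry we may take $u$ to be the shorter factor, so that $|u|\ll B^{1/2}$. We then apply Poisson summation on each line. The zero frequency gives both main terms, and the other frequencies give incomplete Kloosterman sums.

We use no result of \cite{Huang}. Beyond calculus and elementary number theory, we need only the Hasse--Minkowski theorem and Weil's bound for a single Kloosterman sum. For \eqref{eq:first} even Weil's bound is unnecessary, as we note at the end.

The individual devices are classical. Lemma \ref{le:hyperbola} combines Dirichlet's hyperbola method with a version of the M\"obius relation between $\sum_x\tau(x(x+n))$ and $\sum_x\tau(x)\tau(x+n)$. That relation was suggested by Hooley and worked out by Dudek--Pa\'nkowski--Scharaschkin \cite{DPS}. The use of Kloosterman sums for determinant equations goes back to Estermann \cite{Estermann}. Baier \cite{Baier} applies Weil's bound to the related problem of solving $x_1^2+x_2^2-x_3^2=n^2$ with $x_3$ small. Lemma \ref{le:kloosterman} is a form, with congruence conditions, of the known equidistribution of the shortest solution of a linear Diophantine equation; see Risager--Rudnick \cite{RR}. Our contribution is to apply these devices directly to the general quadric, uniformly in $m$ and $\bG$.

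\subsection*{Notation and conventions}
We write $\e(x)=\exp(2\pi ix)$, and $\mu,\tau,\Lambda$ are the M\"obius, divisor and von Mangoldt functions. Implied constants may depend on $F,L,w,\eps$, but never on $m,\bG,B$.

We identify a vector $u=(u_1,u_2)$ with the linear form $u_1X+u_2Y$. Thus $uv$ and $u^2$ are binary quadratic forms, while $\langle u,v\rangle$ and $|u|$ denote the Euclidean inner product and norm. A vector of $\Z^2$ is \emph{primitive} if its coordinates are coprime.

\section{Recap on binary quadratic forms}

Let $V$ be the space of forms $Q=q_0X^2+q_1XY+q_2Y^2$, with coordinates $(q_0,q_1,q_2)$, a norm $\|\cdot\|$, and discriminant $D(Q)=q_1^2-4q_0q_2$. For real linear forms $u,v$ we have
\[
D(uv)=\det(u,v)^2,\qquad \|uv\|\asymp|u||v|.
\]

\subsection{Reduction to the discriminant}

\begin{lemma}\label{le:reduction}
There are an injective linear map $T:\Z^3\to V(\Z)$ and an integer $\lambda\in-\Delta_F\Q^{\times2}$, both depending only on $F$, such that $D(T\bx)=\lambda F(\bx)$.
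\end{lemma}

\begin{proof}
The form $F$ represents $m$ over $\R$ and over every $\Q_p$. By the Hasse--Minkowski theorem \cite[Chapter IV, Theorem 8]{Serre} it represents $m$ over $\Q$. The orthogonal complement of a representing vector has determinant $\Delta_F/m$ modulo squares. This is $-1$ modulo squares, so the complement is a hyperbolic plane. Hence $F$ is equivalent over $\Q$ to $mD$, and $-\Delta_FF$ is equivalent to $D$. The last statement does not involve $m$. Choose such an equivalence and clear denominators.
\end{proof}

The integer $\lambda m$ is a non-zero square. Set
\[
n:=\sqrt{\lambda m},\qquad W:=w\circ T^{-1},\qquad M:=L|\det T|,\qquad \CL:=T(\bG+L\Z^3).
\]
For $g\ge1$ and $Q\in V(\Z)$, let $f_g(Q)=1$ if $gQ\in\CL$, and $f_g(Q)=0$ otherwise. Each $f_g$ is periodic modulo $M$, and
\begin{equation}\label{eq:N}
\CN(B)=\sum_{Q\in V(\Z),\ D(Q)=n^2}f_1(Q)W(Q/B).
\end{equation}
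Note that $W$ and $M$ do not depend on $m$ or $\bG$.

\subsection{The hyperbola method}
Fix a smooth even function $\psi:\R\to[0,1]$ such that
\[
\psi(s)=0\quad(|s|\le\tfrac12),\qquad \psi(s)+\psi(1/s)=1\quad(s\neq0).
\]
In particular $\psi(s)=1$ for $|s|\ge2$. For a function $f$ on $V(\Z)$, an integer $k\neq0$ and $Z,r>0$, define
\begin{equation}\label{eq:S}
S(f,k;Z,r):=\sum_{u\text{ primitive}}\ \sum_{\substack{v\in\Z^2\\ \det(u,v)=k}}f(uv)\,W\Big(\frac{uv}{Z}\Big)\psi\Big(\frac{|v|}{r|u|}\Big).
\end{equation}

\begin{lemma}\label{le:hyperbola}
We have
\[
\CN(B)=\frac12\sum_{\pm}\sum_{g\mid n}\sum_{dr=g}\mu(d)\,S\Big(f_g,\pm\frac ng;\frac Bg,r\Big).
\]
\end{lemma}

\begin{proof}
Let $Q\in V(\Z)$ have non-zero square discriminant, and let $b$ be the greatest common divisor of its coefficients. By Gauss's lemma, $Q$ is $b$ times a product of two non-proportional primitive linear forms. So $Q$ has exactly $4\tau(b)$ ordered factorisations $Q=uv$ with $u,v\in\Z^2$. Pairing $(u,v)$ with $(v,u)$ gives
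\[
\sum_{uv=Q}\psi(|v|/|u|)=2\tau(b).
\]
Apply this to $Q/d$ for each $d\mid b$, and use $\sum_{d\mid b}\mu(d)\tau(b/d)=1$. Writing the first factor as $ru$, with $r\ge1$ and $u$ primitive, we obtain
\[
1=\frac12\sum_{d,r\ge1}\mu(d)\sum_{\substack{u\text{ primitive},\ v\in\Z^2\\ dr\,uv=Q}}\psi\Big(\frac{|v|}{r|u|}\Big).
\]
Insert this into \eqref{eq:N}. With $g=dr$, the condition $D(g\,uv)=n^2$ says that $g\mid n$ and $\det(u,v)=\pm n/g$.
\end{proof}

\section{Equidistribution of primitive vectors}

There are $\nu:=M^2\prod_{p\mid M}(1-p^{-2})$ residues $u\bmod M$ with $\gcd(u_1,u_2,M)=1$. By a \emph{class} $\CC$ we mean the set of primitive vectors having one such residue.

\begin{lemma}\label{le:count}
Let $\Phi$ be a fixed smooth compactly supported function on $\R^2$. For every class $\CC$ and all $R>0$,
\[
\sum_{u\in\CC}\Phi(u/R)=\frac{6R^2}{\pi^2\nu}\int_{\R^2}\Phi+O_\Phi(R^{3/2}).
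\]
\end{lemma}

\begin{proof}
For $R\le1$, the sum and the main term are both $O(R^2)$. Let $R>1$, and let $\Phi$ be supported in $|u|\le A$. M\"obius inversion and comparison with an integral show that the sum is
\[
\sum_{\substack{d\le AR\\ \gcd(d,M)=1}}\mu(d)\Big(\frac{R^2}{d^2M^2}\int_{\R^2}\Phi+O\Big(\frac Rd\Big)\Big)
=\frac{6R^2}{\pi^2\nu}\int_{\R^2}\Phi+O(R\log2R).\qedhere
\]
\end{proof}

For each primitive $u$, choose $u^*\in\Z^2$ with $\det(u,u^*)=1$. The solutions of $\det(u,v)=k$ are then
\begin{equation}\label{eq:line}
v=ku^*+tu,
\end{equation}
with $t$ uniquely determined, both over $\Z$ and over $\Z/M\Z$. By the case $k=1$, we may add multiples of $u$ to $u^*$ so that \emph{$u^*\bmod M$ is constant on each class}. We do so, and put
\[
\alpha(u):=\langle u,u^*\rangle/|u|^2.
\]

Weil's bound \cite[Corollary 11.12]{IK} states that
\[
\Big|\sum_{\substack{x\bmod q\\ \gcd(x,q)=1}}\e\Big(\frac{b\overline x+b'x}{q}\Big)\Big|\le\tau(q)\gcd(b,b',q)^{1/2}q^{1/2},
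\]
where $x\overline x\equiv1\bmod q$. Suppose that $M\mid q$ and that $I$ is an interval of length at most $2q$. Detecting a congruence modulo $M$ by additive characters, and completing the sum, we get
\begin{equation}\label{eq:weil}
\sum_{\substack{x\in I,\ \gcd(x,q)=1\\ x\equiv x_0\bmod M}}\e\Big(\frac{b\overline x}{q}\Big)\ll q^{1/2+\eps}\gcd(b,q)^{1/2}.
\end{equation}

\begin{lemma}\label{le:kloosterman}
Let $R\ge2$. Let $\Phi$ be a $C^1$ function on $\R^2\setminus\{0\}$ which vanishes for $|u|>R$ and satisfies $|\Phi(u)|+|u||\nabla\Phi(u)|\le1$. For every class $\CC$ and every integer $l\neq0$,
\[
\sum_{u\in\CC}\Phi(u)\,\e\Big(\frac{l\alpha(u)}{M}\Big)\ll(R|l|)^\eps\big(R^{3/2}+|l|\big).
\]
\end{lemma}

\begin{proof}
We treat the terms with $|u_2|\le|u_1|$. The others are treated in the same way after rotating $u$ and $u^*$ through a right angle. From $u_1u_2^*-u_2u_1^*=1$ we find
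\[
\alpha(u)=\frac{u_1^*}{u_1}+\frac{u_2}{u_1|u|^2}.
\]
So replacing $\alpha(u)$ by $u_1^*/u_1$ changes the sum by $\ll\sum_{0<|u|\le R}|l||u|^{-2}\ll|l|\log R$.

Let $j$ be the product of the primes that divide $M$ but not $u_2$. It depends only on $\CC$, and $x:=u_2+ju_1$ is coprime to $M$. Now fix the first coordinate $u_1$ and put $q:=M|u_1|$. The condition $u\in\CC$ says that $x$ is coprime to $q$ and has a prescribed residue modulo $M$. Moreover
\[
xu_1^*=u_1(u_2^*+ju_1^*)-1.
\]
As $u^*\bmod M$ is constant, the right side has a residue $y\bmod q$ which is independent of $x$, and $\gcd(y,u_1)=1$. Hence
\[
\e\Big(\frac{lu_1^*}{Mu_1}\Big)=\e\Big(\pm\frac{ly\overline x}{q}\Big),\qquad \gcd(ly,q)\le M\gcd(l,u_1),
\]
where the sign is that of $u_1$. The function $\Phi(u_1,\cdot)$ has total variation at most $2$ on $[-|u_1|,|u_1|]$. By \eqref{eq:weil} and partial summation, the sum is therefore
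\[
\ll\sum_{1\le|u_1|\le R}|u_1|^{1/2+\eps}\gcd(l,u_1)^{1/2}\ll\tau(|l|)R^{3/2+\eps}.\qedhere
\]
\end{proof}

\section{Sums along a ruling}

Let $f:V(\Z)\to\{0,1\}$ be periodic modulo $M$. Define $\rho(f,k)$ to be the mean of $f(uv)$ over the $\nu M$ pairs $(u,v)\bmod M$ with $\gcd(u_1,u_2,M)=1$ and $\det(u,v)\equiv k\bmod M$. Put
\[
J:=\int_{\R^2}\big(W(u^2)+W(-u^2)\big)\dd u,\qquad \kappa(f,k):=\frac{6}{\pi^2}J\rho(f,k).
\]

\begin{proposition}\label{prop:ruling}
Let $B\ge2$, $0<|k|\ll B$, $r\ge1$ and $0<Z\le B/r$. Then
\[
S(f,k;Z,r)=Z\Big(\kappa(f,k)\log\frac Zr+c(f,k)\Big)+O\big(B^\eps(B^{3/4}+|k|)\big),
\]
where the real number $c(f,k)$ is $O(1)$ and is independent of $Z,r,B$.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Poisson summation}
Write $v=ku^*+tu$ as in \eqref{eq:line}. The orthogonal projection of $v$ on $\R u$ is $su$, where
\[
s=t+k\alpha(u),\qquad |v-su|=|k|/|u|.
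\]
We first replace $v$ by $su$ in the two smooth factors of \eqref{eq:S}. Their product becomes
\[
G(u,s):=W(su^2/Z)\,\psi(s/r).
\]
Since $|s||u|\le|v|$, both the old and the new product vanish unless
\begin{equation}\label{eq:support}
|u|^2\ll Z/r,\qquad |s|\ll Z/|u|^2.
\end{equation}
For a given $u$ this leaves $O(Z/|u|^2)$ values of $t$, and for each of them the factor $W$ changes by $O(|k|/Z)$. The factor $\psi$ changes only for the $O(r)$ values of $t$ with $|s|\le2r$, and then by $O(|k|/(r|u|^2))$. The total error is thus
\[
\ll\sum_{0<|u|^2\ll B}\frac{|k|}{|u|^2}\ll|k|\log B.
\]

Let $\widehat G(u,\xi):=\int_\R G(u,s)\e(-s\xi)\dd s$. Poisson summation over $t$ in each residue class modulo $M$ now gives
\begin{equation}\label{eq:poisson}
S(f,k;Z,r)=\sum_{h\in\Z}\sum_{\CC}\gamma_\CC(h)\sum_{u\in\CC}\widehat G\Big(u,\frac hM\Big)\e\Big(\frac{hk\alpha(u)}{M}\Big)+O(|k|\log B),
\end{equation}
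where
\[
\gamma_\CC(h):=\frac1M\sum_{t\bmod M}f\big(u(ku^*+tu)\big)\e\Big(\frac{ht}{M}\Big).
\]
This coefficient is the same for all $u\in\CC$, and $|\gamma_\CC(h)|\le1$. The mean of $\gamma_\CC(0)$ over the $\nu$ classes is $\rho(f,k)$.

\subsection{The contribution from $h\neq0$}\label{se:nonzero}
On the support of $G$ we have $|s|\ge\frac12$ and $|u|^2/Z\ll1/|s|$. Wherever a derivative of $\psi(s/r)$ is non-zero we also have $1/r\ll1/|s|$. The chain rule therefore gives
\[
|\partial_s^3G(u,s)|+|u||\nabla_u\partial_s^3G(u,s)|\ll(1+|s|)^{-3}.
\]
Integrating by parts three times, we get
\begin{equation}\label{eq:decay}
|\widehat G(u,h/M)|+|u||\nabla_u\widehat G(u,h/M)|\ll|h|^{-3}.
\end{equation}
By \eqref{eq:support}, we may apply Lemma \ref{le:kloosterman} with $R\asymp B^{1/2}$ and $l=hk$. The terms of \eqref{eq:poisson} with $h\neq0$ then contribute
\[
\ll\sum_{h\neq0}|h|^{-3}(B|h|)^\eps\big(B^{3/4}+|hk|\big)\ll B^\eps\big(B^{3/4}+|k|\big).
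\]

\subsection{The contribution from $h=0$}
After the substitution $s\mapsto Zs$, this term equals $ZK(Z/r)$, where
\[
K(y):=\int_0^\infty\Theta(s)\psi(sy)\dd s,\qquad
\Theta(s):=\sum_\CC\gamma_\CC(0)\sum_{u\in\CC}\big(W(su^2)+W(-su^2)\big).
\]
The function $\Theta$ vanishes once $s$ exceeds a constant. Write $\kappa=\kappa(f,k)$. Lemma \ref{le:count} with $R=s^{-1/2}$ gives $\Theta(s)=\kappa/s+O(s^{-3/4})$ for all $s>0$. Hence $K(1)\ll1$, and for all $y>0$,
\[
K'(y)=\int_0^\infty s\,\Theta(s)\psi'(sy)\dd s=\frac{\kappa}{y}+O(y^{-5/4}).
\]
It follows that $K(y)-\kappa\log y$ has a limit $c(f,k)\ll1$ as $y\to\infty$, and that
\[
K(y)=\kappa\log y+c(f,k)+O(y^{-1/4})\qquad(y>0).
\]
The resulting error in $ZK(Z/r)$ is $O(Z^{3/4}r^{1/4})=O(B^{3/4})$. This proves Proposition \ref{prop:ruling}.\qed

\section{Proof of the main theorem}

\subsection{The local densities}
We identify the leading constant by one change of variables at each place.

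\begin{lemma}\label{le:densities}
Let $\beta:=|\lambda|/(2|\det T|)$. For either choice of $k=\pm n$,
\[
\CI(w)=\beta J,\qquad \FG=\frac{6}{\pi^2\beta}\,\rho(f_1,k).
\]
In particular $\kappa(f_1,\pm n)=\CI(w)\FG$. Moreover $\FG\asymp1$ if $\bG$ lifts, and $\FG=0$ otherwise.
\end{lemma}

\begin{proof}
\emph{The real place.} Use the cylindrical coordinates
\[
Q=z(X^2+Y^2)+R\cos\varphi\,(X^2-Y^2)+2R\sin\varphi\,XY.
\]
Then $D=4(R^2-z^2)$, and $\mathrm{d}Q=4R\dd R\dd\varphi\dd z=\frac12\dd\varphi\dd z\dd D$. So the image of the measure $W(Q)\dd Q$ under $D$ has density
\[
H(y)=\frac12\int_{D=y}W\dd\varphi\dd z,
\]
which is continuous and compactly supported. Its Fourier transform $\int W(Q)\e(\eta D(Q))\dd Q$ is $O((1+|\eta|)^{-3/2})$ by stationary phase. Fourier inversion and Lemma \ref{le:reduction} give $\CI(w)=|\lambda/\det T|\,H(0)$.

The map $u\mapsto u^2$ covers the half-cone $z=R>0$ twice, with $z=\frac12|u|^2$ and $\varphi=2\arg u$, so that $\mathrm{d}\varphi\dd z=2\dd u$. The map $u\mapsto-u^2$ covers the other half in the same way. Thus $H(0)=J/2$, as required.

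\emph{The finite places.} Put $\CL_p:=T(\bG+L\Z_p^3)$, and let $M_p$ be the $p$-part of $M$. Let $H_p$ be the density of the image under $D$ of the Haar measure of $V(\Z_p)$ restricted to $\CL_p$. We shall see that $H_p$ is constant near $n^2$. The definition of $\sigma_p$ and Lemma \ref{le:reduction} then give
\[
\sigma_p=|\lambda/\det T|_p\,H_p(n^2).
\]

Let $y$ range over a small $p$-adic ball about $k$, which $y\mapsto y^2$ maps bijectively onto a ball about $n^2$. Every $Q\in V(\Z_p)$ with $D(Q)=y^2$ is uniquely of the form $Q=u(yu^*+tu)$, with $t\in\Z_p$ and
\[
(u,u^*)=(X+xY,\,Y),\ x\in\Z_p,\qquad\text{or}\qquad(u,u^*)=(xX+Y,\,-X),\ x\in p\Z_p.
\]
Indeed, $Q=uv$ splits over $\Q_p$, and the requirement $\det(u,v)=y$ determines $u$ up to a scalar. Once $u$ is normalised as above, $v$ is integral by Gauss's lemma.

In the two charts, $Q$ has coordinates $(t,\,2tx+y,\,tx^2+xy)$ and $(tx^2-xy,\,2tx-y,\,t)$ respectively. Both Jacobians are $\pm y$, so
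\[
\mathrm{d}Q=|y|_p\dd x\dd t\dd y=|2|_p^{-1}\dd x\dd t\dd D.
\]
Therefore $|2|_pH_p(y^2)$ is the measure of the set of $(x,t)$, in the two charts together, for which $Q\in\CL_p$. This set is open and depends only on $y\bmod M_p$, so we may take $y=k$.

For a given $x$, the measure of the admissible $t$ is the proportion of the solutions $v$ of $\det(u,v)\equiv k\bmod M_p$ for which $uv\in\CL_p$. It depends only on the image of $u$ in $\mathbb{P}^1(\Z/M_p\Z)$. The measure $\mathrm{d}x$ has total mass $1+1/p$ and gives equal mass to the points of this projective line. Consequently
\[
\sigma_p=|\beta|_p\Big(1+\frac1p\Big)\rho_p,
\]
where $\rho_p$ is defined like $\rho(f_1,k)$, with $M_p$ and $\CL_p$ in place of $M$ and $\CL$. We have $\prod_p\rho_p=\rho(f_1,k)$ by the Chinese remainder theorem, and $\prod_p|\beta|_p=\beta^{-1}$. The formula for $\FG$ follows.

Finally, by openness, $\rho_p>0$ if and only if $\CL_p$ contains a form of discriminant $n^2$. So $\rho(f_1,k)>0$ if and only if $\bG$ lifts. In that case $(\nu M)^{-1}\le\rho(f_1,k)\le1$.
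\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}
We have $n\ll|m|^{1/2}\le B$, so the sum in Lemma \ref{le:hyperbola} has $O(B^\eps)$ terms. We apply Proposition \ref{prop:ruling} to each of them. Up to an error $O(B^\eps(B^{3/4}+n))$, we find that $\CN(B)$ equals
\[
\frac12\sum_\pm\sum_{g\mid n}\frac Bg\sum_{dr=g}\mu(d)\Big(\kappa\Big(f_g,\pm\frac ng\Big)\Big(\log\frac Bg-\log r\Big)+c\Big(f_g,\pm\frac ng\Big)\Big).
\]
Now $\sum_{dr=g}\mu(d)$ vanishes unless $g=1$, and $\sum_{dr=g}\mu(d)\log r=\Lambda(g)$. By Lemma \ref{le:densities}, the last display is therefore $\CI(w)\FG\,B\log B+aB$, with
\begin{equation}\label{eq:a}
a:=\frac12\sum_\pm\Big(c(f_1,\pm n)-\sum_{g\mid n}\frac{\Lambda(g)}{g}\,\kappa\Big(f_g,\pm\frac ng\Big)\Big).
\end{equation}
Since $c$ and $\kappa$ are bounded,
\[
a\ll1+\sum_{p\mid n}\frac{\log p}{p}\ll\log(2+\omega(n))\ll\log(2+\omega(m)).
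\]
For the middle step, split the sum at $y=3+\omega(n)$. The primes $p\le y$ give $O(\log y)$ by Mertens' estimate, and the others give at most $\omega(n)(\log y)/y$. The assertions about $\FG$ were proved in Lemma \ref{le:densities}.\qed

\begin{remark*}
Formula \eqref{eq:first} does not need Lemma \ref{le:kloosterman}. By \eqref{eq:support} and \eqref{eq:decay}, the terms in \S\ref{se:nonzero} are trivially $O(Z/r)$. Their total contribution to $\CN(B)$ is then
\[
\ll\sum_{dr\mid n}\frac{B}{dr^2}\ll B\sum_{d\mid n}\frac1d\ll B\log\log B.
\]
\end{remark*}

\begin{remark*}
If $\gcd(g,M)=1$, the substitution $v\mapsto gv$ shows that $\rho(f_g,\pm n/g)=\rho(f_1,\pm n)$. So \eqref{eq:a} gives
\[
a=-\CI(w)\FG\sum_{g\mid n}\frac{\Lambda(g)}{g}+O(1).
\]
The same divisor sum occurs in the secondary terms of \cite[Theorem 1.1]{DPS} and \cite[\S1.3]{KK2}. Taking $F=x_2^2-4x_1x_3$, $L=1$ and $m=B=\prod_{p\le y}p^2$ shows that the error term in \eqref{eq:first} cannot be improved in general.
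\end{remark*}

\end{document}
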